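\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{thm-restate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ordiam}{\overrightarrow{\operatorname{diam}}}

\title{A short proof of an asymptotically tight bound on the\\ oriented diameter of planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ordiam(G)$ be the least diameter of a strong orientation of a graph $G$. Liu recently proved that $\ordiam(G)\le \frac{2n+44}{5}$ for every $n$-vertex planar triangulation $G$. We give a short, self-contained proof of this theorem, based on a greedy procedure that handles three vertices at a time. The proof in fact gives $\ordiam(G)\le \frac{n+32}{3}$. This confirms a conjecture of Liu, and the coefficient $1/3$ is best possible.
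\end{abstract}

\section{Introduction}\label{sec:introduction}

To \emph{orient} a graph is to give each of its edges a direction. The orientation is \emph{strong} if every vertex can reach every other along a directed path. Robbins~\cite{Robbins} proved that the graphs with a strong orientation are exactly the connected bridgeless ones. The \emph{oriented diameter} of such a graph $G$ is
\[
\ordiam(G):=\min\{\diam(D): D \text{ is a strong orientation of } G\}.
\]
Chv\'atal and Thomassen~\cite{CT} bounded this parameter by a quadratic function of the ordinary diameter. Koh and Tay~\cite{KT} survey much of the work that followed.

We consider \emph{planar triangulations}, the graphs that can be drawn in the plane so that each face is bounded by a triangle. Mondal, Parthiban and Rajasingh~\cite{MPR} proved the upper bound $\frac n2+O(\sqrt n)$ for triangulations on $n$ vertices. They also showed, using nested triangles, that the oriented diameter can be at least $\frac n3$ whenever $3$ divides $n$. Ge, Liu and Wang~\cite{GLW} obtained the bound $\lceil \frac n2\rceil$ for all but seven $2$-connected near triangulations, extending a theorem of Wang et al.~\cite{WCDGSV} on maximal outerplanar graphs. Liu~\cite{Liu} then lowered the bound for triangulations to $\frac{2n+44}{5}$ and proposed the following.

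\begin{conjecture}[Liu~\cite{Liu}]\label{conj:main}
Planar triangulations on $n$ vertices have oriented diameter at most $\frac n3+O(1)$.
\end{conjecture}

The proof in~\cite{Liu}, the only one we know of the bound $\frac{2n+44}{5}$, has two parts. Brooks' theorem, applied to the dual graph, gives $\ordiam(G)\le 2\diam(G)$ for $G\ne K_4$. When $\diam(G)$ is large, a long path is removed, two levels of bridges are analyzed, and the theorem of~\cite{GLW} is applied to the pieces. That theorem in turn depends on~\cite{WCDGSV} and on a computer check of small graphs.

Our proof uses none of these results. Its main step is Lemma~\ref{lem:triples}: a connected set of vertices can be enlarged by three vertices at a time, while the directed distances to and from the initial set grow by only one per step. Starting from a face gives the following bound at once.

\begin{restatable}{theorem}{facebound}\label{thm:face}
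Every $n$-vertex planar triangulation $G$ satisfies $\ordiam(G)\le \frac{2n+4}{3}$.
\end{restatable}

Starting instead from a short cycle that splits the graph as evenly as possible halves the leading coefficient and proves Conjecture~\ref{conj:main}.

\begin{restatable}{theorem}{thirdbound}\label{thm:third}
Every $n$-vertex planar triangulation $G$ satisfies $\ordiam(G)\le \frac{n+32}{3}$.
\end{restatable}

Liu's theorem, with its exact constant and for every $n$, is a weighted average of these two bounds.

\begin{theorem}[Liu~\cite{Liu}]\label{thm:main}
Every $n$-vertex planar triangulation $G$ satisfies $\ordiam(G)\le \frac{2n+44}{5}$.
\end{theorem}
\begin{proof}
Theorems~\ref{thm:face} and~\ref{thm:third} give
\[
\ordiam(G)\le \frac15\cdot\frac{2n+4}{3}+\frac45\cdot\frac{n+32}{3}=\frac{2n+44}{5}.\qedhere
\]
\end{proof}

Liu also proves the bound $\frac{n+17}{3}$ for $4$-connected triangulations and outlines a proof of $\frac{10}{31}n+O(1)$ for $5$-connected ones. Theorem~\ref{thm:third} does not imply these two refinements.

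Several of our ingredients have been used before. Directing a separating cycle and treating its two sides independently is the strategy of~\cite{MPR}. Lemma~\ref{lem:layer} is an easy case of the layer-by-layer method of~\cite{CT}, and Lemma~\ref{lem:cycle} is folklore. Attaching a vertex through two of its neighbors is standard, and is also done in~\cite{WCDGSV,GLW,Liu}. Stopping at a small distance layer, and choosing a short cycle by an extremal condition on its sides, come from the proofs of the planar separator theorem by Lipton and Tarjan~\cite{LT} and by Alon, Seymour and Thomas~\cite{AST}, respectively. To our knowledge, Lemma~\ref{lem:triples} and Theorem~\ref{thm:third} are new.

\medskip
\noindent
\textbf{Organization.}
Section~\ref{sec:preliminaries} contains three lemmas and the proof of Theorem~\ref{thm:face}. Section~\ref{sec:third} contains the proof of Theorem~\ref{thm:third}.

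\medskip

We use the following notation. Graphs are finite and simple. A set $S\subseteq V(G)$ is \emph{connected} if the induced subgraph $G[S]$ is connected, and $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$. We identify a component with its vertex set. The length of a cycle $C$ is $|C|$. In a plane graph, the two \emph{sides} of $C$ are the set of vertices strictly inside $C$ and the set of vertices strictly outside $C$. A side may be empty, and no edge joins the two sides.

\section{Preliminaries}\label{sec:preliminaries}

Both theorems hold for the triangle, whose oriented diameter is $2$. So from now on $G$ is a triangulation on $n\ge4$ vertices with a fixed plane embedding. We use two textbook facts: $G$ is $3$-connected, and the neighbors of any vertex, taken in their order around it, form a cycle.

We direct the edges of $G$ a few at a time. We write $d(v,S)$ and $d(S,v)$ for the lengths of shortest directed paths from a vertex $v$ to a set $S$ and from $S$ to $v$, using only the edges directed so far. Directing more edges never increases these distances. For a real number $r$, we say that $v$ is \emph{$r$-close} to $S$ if
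\[
d(S,v)\le r\qquad\text{and}\qquad d(v,S)\le r+\tfrac13 .
\]

\begin{observation}\label{obs:hub}
Suppose that some edges of $G$ are directed so that $C$ is a directed cycle and every vertex is $r$-close to $V(C)$. Then $\ordiam(G)\le 2r+|C|-1$.
\end{observation}
\begin{proof}
Direct the other edges arbitrarily. For vertices $u,v$, put $p=d(u,V(C))$ and $q=d(V(C),v)$. There is a directed walk from $u$ to $v$, by way of $C$, of length at most $p+q+|C|-1$. If $p\le q$, then $p+q\le 2q\le 2r$. Otherwise $p+q\le 2p-1<2r$.
\end{proof}

The next lemma is the heart of the proof. The idea is to let one vertex lag a step behind the others. This does no harm, because a new vertex with two old neighbors can always send its outgoing edge to one that does not lag.

\begin{lemma}\label{lem:triples}
Let $S\subseteq V(G)$ be connected, with $|S|\ge2$, and let $m=n-|S|$. Then the edges with at least one end outside $S$ can be directed so that every vertex is $\frac{m+2}{3}$-close to $S$.
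\end{lemma}
\begin{proof}
Let $q=\lfloor m/3\rfloor$. We construct connected sets $S=S_0\subset S_1\subset\dots\subset S_q$ with $|S_t|=|S|+3t$, and direct some edges of $G[S_t]$ not in $G[S]$, so that
\begin{equation}\label{eq:invariant}
\begin{gathered}
d(S,v)\le t \text{ and } d(v,S)\le t+1 \text{ for all } v\in S_t, \text{ and}\\
d(v,S)\le t \text{ for all but at most one } v\in S_t.
\end{gathered}
\end{equation}
This holds for $t=0$. Suppose that $S_t$ has been constructed. Call a vertex $x\notin S_t$ \emph{good} if it has at least two neighbors in $S_t$. By~\eqref{eq:invariant}, a good vertex $x$ has distinct neighbors $a,b\in S_t$ with $d(b,S)\le t$. To \emph{attach} $x$ is to direct $a\to x\to b$, after which $d(S,x)\le t+1$ and $d(x,S)\le t+1$.

Let $t<q$. At least three vertices lie outside $S_t$, so $|N(S_t)|\ge3$ by $3$-connectivity. If every vertex of $N(S_t)$ is good, attach any three of them and add them to $S_t$ to form $S_{t+1}$.

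Otherwise some $w\in N(S_t)$ has exactly one neighbor $s$ in $S_t$. The cycle $R$ formed by the neighbors of $s$ meets $S_t$, since $S_t$ is connected and $|S_t|\ge2$. Hence $w$ lies on a maximal subpath $P$ of $R$ that avoids $S_t$. Each end of $P$ is adjacent both to $s$ and to a vertex of $R$ in $S_t$, so it is good. As $w$ is not good, $P$ has at least three vertices. Attach the ends $x,y$ of $P$, let $z$ be the neighbor of $x$ on $P$, and direct $s\to z\to x$. Then $d(S,z)\le t+1$ and $d(z,S)\le t+2$. Thus $S_{t+1}=S_t\cup\{x,y,z\}$ satisfies~\eqref{eq:invariant}, with $z$ as the only possible exception.

If $m=3q$, then $S_q=V(G)$ and the lemma follows from~\eqref{eq:invariant}. Otherwise one or two vertices lie outside $S_q$. They have degree at least three, so they are good. Once they are attached, all distances to and from $S$ are at most $q+1\le\frac{m+2}{3}$. In both cases, the unused edges may be directed arbitrarily.
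\end{proof}

\facebound*
\begin{proof}
Make the boundary $C$ of a face a directed cycle and apply Lemma~\ref{lem:triples} with $S=V(C)$. Every vertex is then $\frac{n-1}{3}$-close to $V(C)$, so $\ordiam(G)\le \frac{2(n-1)}{3}+2$ by Observation~\ref{obs:hub}.
\end{proof}

When $N(S)$ is large, it is more efficient to add all of it in one step.

\begin{lemma}\label{lem:layer}
Let $S\subseteq V(G)$. The edges with one end in $N(S)$ and the other in $S\cup N(S)$ can be directed so that $d(S,v)\le2$ and $d(v,S)\le2$ for all $v\in N(S)$.
\end{lemma}
\begin{proof}
Treat each component $Q$ of $G[N(S)]$ separately. If $Q=\{v\}$, take a triangle $vss'$ with $s\in S$. Then $s'$ lies in $S\cup N(S)$, and hence in $S$. Direct $s\to v\to s'$.

If $|Q|\ge2$, take a spanning tree of $G[Q]$, with bipartition $(X,Y)$. Direct the tree edges from $X$ to $Y$, the edges between $S$ and $X$ towards $X$, and the edges between $Y$ and $S$ towards $S$. Every vertex of $Q$ then lies on a directed walk of length three from $S$ to $S$.
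\end{proof}

A small layer, on the other hand, will give us a short separating cycle.

\begin{lemma}\label{lem:cycle}
Let $L\subseteq V(G)$, and let $X$ and $Y$ be distinct components of $G-L$. Then $G[L]$ contains a cycle with $X$ on one side and $Y$ on the other.
\end{lemma}
\begin{proof}
Color a face black if it is incident with a vertex of $X$, and white otherwise. Let $H$ consist of the edges that lie between a black face and a white face. Such an edge has no end in $X$ but forms a triangle with a vertex of $X$, so both its ends lie in $L$. The color changes an even number of times around each vertex, so $H$ has even degrees and is an edge-disjoint union of cycles.

Every face incident with $Y$ is white. A path in the dual graph from a face incident with $X$ to a face incident with $Y$ therefore crosses $H$ an odd number of times. So it crosses one of the cycles an odd number of times. Since $X$ and $Y$ are connected and avoid this cycle, they lie on opposite sides of it.
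\end{proof}

\section{Planar triangulations with many vertices}\label{sec:third}

\thirdbound*
\begin{proof}
For a cycle $C$, let $a(C)$ be the size of its smaller side. Among all cycles of length at most $11$, which include the facial triangles, choose $C$ with $a(C)$ maximum. Make $C$ a directed cycle, and put
\[
c=|C|,\qquad r=\frac{n-c+13}{6}.
\]
We show that, for each side $B$ of $C$, the edges with an end in $B$ can be directed so that every vertex of $B$ is $r$-close to $V(C)$. The two sides use disjoint sets of edges, none of them on $C$, so Observation~\ref{obs:hub} will then give
\[
\ordiam(G)\le 2r+c-1=\frac{n+2c+10}{3}\le\frac{n+32}{3}.
\]

Fix a side $B$, let $A$ be the other side, and let $S_0=A\cup V(C)$. Since no edge joins $A$ and $B$, the set $S_0$ is connected, and a vertex of $B$ that is $r$-close to $S_0$ is $r$-close to $V(C)$. For $i\ge1$, define $L_i=N(S_{i-1})$ and $S_i=S_{i-1}\cup L_i$. Each $S_i$ is connected. Let $k\ge1$ be the least index with $|L_k|\le11$, where $L_k$ may be empty.

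Apply Lemma~\ref{lem:layer} to each of $S_0,\dots,S_{k-1}$. These applications involve disjoint sets of edges of $G[S_k]$, and they give
\begin{equation}\label{eq:layers}
d(S_0,v)\le 2k\quad\text{and}\quad d(v,S_0)\le 2k\qquad\text{for all } v\in S_k.
\end{equation}
Each of $L_1,\dots,L_{k-1}$ has at least $12$ vertices, so $n\ge c+12(k-1)$ and $2k\le r$. Thus every vertex of $S_k$ is $r$-close to $S_0$.

Now let $K$ be a component of $G-S_k$. Then $N(K)\subseteq L_k$, so $K$ is also a component of $G-L_k$, while $S_0$ lies in another component of $G-L_k$. By Lemma~\ref{lem:cycle}, there is a cycle $C'$ in $G[L_k]$ with $K$ on one side and $S_0$ on the other. In particular $3\le|C'|\le|L_k|\le11$, so $a(C')\le a(C)\le|A|$ by the choice of $C$. The side of $C'$ containing $S_0$ has more than $|A|$ vertices. Hence the smaller side of $C'$ is the one containing $K$, and
\[
|K|\le|A|.
\]
Counting the disjoint sets $A,V(C),L_1,\dots,L_k,K$ now gives
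\begin{equation}\label{eq:count}
n\ \ge\ |A|+c+12(k-1)+3+|K|\ \ge\ c+12k+2|K|-9.
\end{equation}

The set $V(G)\setminus K$ is connected, because $S_k$ is connected and every component of $G-S_k$ has a neighbor in $S_k$. By Lemma~\ref{lem:triples}, we can direct the edges with an end in $K$ so that every $v\in K$ is $\frac{|K|+2}{3}$-close to $V(G)\setminus K$. None of these edges lies in $G[S_k]$ or meets another component of $G-S_k$, so this can be done for all $K$ at once. A shortest directed path from $v$ to $V(G)\setminus K$, or from $V(G)\setminus K$ to $v$, has its other end in $L_k$. By~\eqref{eq:layers}, the vertex $v$ is therefore $\bigl(2k+\frac{|K|+2}{3}\bigr)$-close to $S_0$. Finally, \eqref{eq:count} gives
\[
2k+\frac{|K|+2}{3}=\frac{12k+2|K|+4}{6}\le\frac{n-c+13}{6}=r.
\]
So every vertex of $B$ is $r$-close to $S_0$, as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AST}
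N.~Alon, P.~Seymour and R.~Thomas, Planar separators, \emph{SIAM J. Discrete Math.} \textbf{7} (1994), 184--193.

\bibitem{CT}
V.~Chv\'atal and C.~Thomassen, Distances in orientations of graphs, \emph{J. Combin. Theory Ser. B} \textbf{24} (1978), 61--75.

\bibitem{GLW}
Y.~Ge, X.~Liu and Z.~Wang, On the oriented diameter of near planar triangulations, \emph{Discrete Math.} \textbf{348} (2025), 114406.

\bibitem{KT}
K.~M.~Koh and E.~G.~Tay, Optimal orientations of graphs and digraphs: a survey, \emph{Graphs Combin.} \textbf{18} (2002), 745--756.

\bibitem{LT}
R.~J.~Lipton and R.~E.~Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} \textbf{36} (1979), 177--189.

\bibitem{Liu}
X.~Liu, Improved bounds on the oriented diameter of planar triangulations, arXiv:2608.19089, 2026.

\bibitem{MPR}
D.~Mondal, N.~Parthiban and I.~Rajasingh, Oriented diameter of planar triangulations, arXiv:2203.04253, 2022.

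\bibitem{Robbins}
H.~E.~Robbins, A theorem on graphs, with an application to a problem of traffic control, \emph{Amer. Math. Monthly} \textbf{46} (1939), 281--283.

\bibitem{WCDGSV}
X.~Wang, Y.~Chen, P.~Dankelmann, Y.~Guo, M.~Surmacs and L.~Volkmann, Oriented diameter of maximal outerplanar graphs, \emph{J. Graph Theory} \textbf{98} (2021), 426--444.

\end{thebibliography}

\end{document}
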